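\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Lc}{\Lambda_c}
\newcommand{\Lb}{\Lambda_b}
\newcommand{\Sc}{\Sigma_c}
\newcommand{\D}{\bar D}
\newcommand{\jpp}{J/\psi\,p}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{Production of $P_c$ states in $\Lambda_b$ decays from a polarised charm quark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the spin structure of $P_c$ production in $\Lb$ decays at leading order in the heavy-quark and large-energy expansions of QCD. We assume neither factorisation, nor colour suppression, nor any particular loop diagram. Because the recoiling kaon is fast, the charm quark is fully polarised, and the fourteen helicity amplitudes for the S-wave $\Sc^{(*)}\D^{(*)}$ channels depend on two form factors. For colour-favoured production with S-wave rescattering, one is enough. The production of the missing $\Sc^*\D^{(*)}$ partners is thereby tied to that of the observed states. At least one third of the total goes into $\Sc^*$ channels, and the $3/2^-$ $\Sc^*\D^*$ channel is produced within a factor of 3.5 of the $P_c(4312)$ channel. We extend the analysis to arbitrary channel mixing and to incomplete polarisation. Switching off $\Sc^*$ production, as in recent models, requires the charm spin to be reversed in at least one third of decays. We propose measurements that test the results.
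\end{abstract}

\maketitle

\section{Introduction}

If the narrow $P_c$ states seen in $\Lb\to\jpp\,K^-$~\cite{LHCb19} are $\Sc\D^{(*)}$ molecules, heavy-quark spin symmetry suggests four partners containing a $\Sc^*$~\cite{Liu}. The $\jpp$ spectrum gives at most a hint of the lightest, $P_c(4380)$, and no clear sign of the three near the $\Sc^*\D^*$ threshold. What this absence means depends on how the states are produced, and here the literature disagrees.

Du \textit{et al.}~\cite{Du} use seven free production couplings, which allows the partners to be hidden. Burns and Swanson~\cite{BS} assume colour-favoured production through $\Lc\D^{(*)}$ triangle diagrams, with three couplings in the negative-parity channels. They find that a $3/2^-$ $\Sc^*\D^*$ state would be enhanced by a factor of 25 over its $\Sc\D^*$ counterpart, and conclude that it does not bind. Pan \textit{et al.}~\cite{Pan} use similar triangles, but find the partners to be weakly produced. Most recently, Wang \textit{et al.}~\cite{Wang} fit the spectrum with two couplings, using $\Lc(2595)$ box diagrams which feed $\Sc$ but not $\Sc^*$.

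The last three analyses each rest on a choice of diagrams. Meanwhile LHCb has found that $\Lb\to\Sc^{++}D^-K^-$, which has no colour-favoured tree diagram, occurs at 28\% of the rate of $\Lb\to\Lc^+\D^0K^-$~\cite{LHCb24}. It is therefore useful to know what holds for all topologies at once.

In this paper we answer that question in a definite limit of QCD. We use a property of the decay which the above models do not exploit: in the $P_c$ rest frame the kaon has an energy of 1.2--1.5~GeV, and this energy grows with the heavy-quark masses. A fast strange quark from the weak vertex has a definite helicity, and this fixes the spin of the charm quark. A charm quark of fixed spin cannot form a $\Sc$ without also forming a $\Sc^*$.

In Section~\ref{sec:model} we derive the production amplitudes. In Section~\ref{sec:results} we work out their consequences in four cases of increasing generality, and compare with data. In Section~\ref{sec:conc} we conclude and suggest measurements.

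\section{Model}
\label{sec:model}

\subsection{Production}

The weak Hamiltonian for $b\to c\bar cs$ contains two current-current operators, which differ only in their colour contractions. In terms of left-handed two-component fields, both have the form $O=(c^\dagger\bar\sigma^\mu b)(s^\dagger\bar\sigma_\mu c)$. The Fierz identity $\bar\sigma^\mu_{ij}\bar\sigma_{\mu,kl}=2\epsilon_{ik}\epsilon_{jl}$ gives
\begin{equation}
O\propto(c_1^\dagger s_2^\dagger-c_2^\dagger s_1^\dagger)(b_1c_2-b_2c_1),
\label{eq:fierz}
\end{equation}
where the subscripts are spinor components. We leave the colour indices implicit, since nothing below depends on them.

We work in the rest frame of the hidden-charm system, of mass $E$, with the $z$ axis along the kaon momentum $\bm k$. The $\Lb$ moves along $+z$ with rapidity $\eta$, where $\sinh\eta=|\bm k|/m_{\Lb}$. Between the $\Sc\D$ and $\Sc^*\D^*$ thresholds $\eta$ falls from 0.24 to 0.19. For numerical values we take $\eta=0.21$, and we define
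\begin{equation}
w_\pm=e^{\mp\eta}.
\end{equation}

Near threshold the $c$ and $\bar c$ are at rest, up to corrections of order $1/m_c$. The fields $c_1^\dagger$ and $c_2^\dagger$ then create a charm quark with spin up and down, with equal amplitude. The second factor in Eq.~\eqref{eq:fierz} annihilates the $b$ and creates the $\bar c$. It is a rotational scalar, so at $\eta=0$ it passes the $b$ spin unchanged to the $\bar c$. Boosting the left-handed $b$ spinor multiplies it by $e^{-\eta\sigma_3/2}$, which supplies a factor $\sqrt{w_\pm}$ for spin $\pm1/2$. The $b$ spin is that of the $\Lb$, whose light quarks have spin zero.

The leading-order heavy-quark Lagrangians do not act on the heavy spins. To all orders in the soft interactions, the state produced by a $\Lb$ of spin $\pm1/2$ is therefore
\begin{equation}
\ket{\Psi_\pm}=\sqrt{w_\pm}\,\ket{\pm}_{\bar c}
\Big(\ket{\up}_c\ket{\chi_-}-\ket{\dn}_c\ket{\chi_+}\Big).
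\label{eq:general}
\end{equation}
Here $\chi_-$ and $\chi_+$ describe the light degrees of freedom which remain once the kaon has been projected out. They are generated by $s_2^\dagger$ and $s_1^\dagger$, and do not depend on the $\Lb$ spin. The heavy colour sources and the spinless kaon are symmetric about the $z$ axis, so $\chi_\pm$ has $J_z=\pm1/2$.

We now use the kaon energy. With the heavy quarks near their mass shells, momentum conservation at the weak vertex gives the strange quark the momentum of the kaon, up to terms of order $\Lambda_{\rm QCD}$. At leading order in $1/E_K$ its field is collinear, satisfying $n_\mu\gamma^\mu s=0$ with $n=(1,0,0,1)$~\cite{Charles,SCET}. For a left-handed field this condition reads $(1+\sigma_3)s=0$, or $s_1=0$. Hence $\chi_+$ drops out:
\begin{equation}
\ket{\Psi_\pm}=\sqrt{w_\pm}\,\ket{\pm}_{\bar c}\,\ket{\up}_c\,\ket{\chi_-}.
\label{eq:main}
\end{equation}
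The charm quark is fully polarised along the kaon direction.

\subsection{Overview}

Equation~\eqref{eq:main} is what we mean by leading order. It neglects penguin operators, corrections in $\Lambda_{\rm QCD}/m_{b,c}$ and $\Lambda_{\rm QCD}/E_K$, and corrections in $\alpha_s$ from hard or hard-collinear gluons attached to the heavy quarks. This is the approximation in which the three $B\to K$ form factors reduce to one~\cite{Charles}, and likewise the $\Lb\to\Lambda$ form factors~\cite{FY,MW}. The gluon corrections are treated as small in Ref.~\cite{BF}, although a larger role has been argued in Ref.~\cite{BPRS}. We return to corrections in Section~\ref{sec:case4}.

Nothing has been assumed about which quarks end up in which hadron. Colour-favoured and colour-suppressed topologies are all included in $\chi_-$, as are the sums over exchanged $D_s$ or $\Xi_c$ states.

The ingredients are not new. Heavy-quark theory was applied to the $b$, $c$ and $\bar c$ together in Ref.~\cite{GKMW}, and to $B\to KD^{(*)}\D^{(*)}$ at threshold by Braaten \textit{et al.}~\cite{BHI}. Falk and Peskin~\cite{FP} analysed the coupling of a polarised heavy quark to a spin-1 diquark in fragmentation. Leibovich \textit{et al.}~\cite{LLSW} related $\Lb\to\Sc^*\pi$ to $\Lb\to\Sc\pi$ using the large pion energy. For the $P_c$ states, Chen~\cite{Chen} obtained relative production rates from Fierz rearrangements of chosen interpolating currents, with input from QCD sum rules. What we add is the use of the charm polarisation to connect the $\Sc$ and $\Sc^*$ channels, and the bounds which follow.

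\subsection{Amplitudes}

In an S-wave baryon-meson channel, the light degrees of freedom are a diquark $\ket{S,S_z}$ in the baryon and a spin-1/2 system $q$ in the meson. Only three states have $J_z=-1/2$, so we may write
\begin{equation}
\ket{\chi_-}=z\ket{0,0}\ket{\dn}_q+\sqrt3\,x\ket{1,0}\ket{\dn}_q
+\sqrt{\tfrac32}\,y\ket{1,-1}\ket{\up}_q ,
\label{eq:chi}
\end{equation}
with complex form factors $x$, $y$ and $z$. The isospin is 1/2 throughout. Coupling the charm spin to the diquark gives
\begin{align}
\ket{\up}_c\ket{\chi_-}={}&z\ket{\Lc,+}\ket{\dn}_q
+x\Big(\ket{\Sc,+}+\sqrt2\,\ket{\Sc^*,+}\Big)\ket{\dn}_q\nonumber\\
&+y\Big(\ket{\Sc,-}+\tfrac1{\sqrt2}\ket{\Sc^*,-}\Big)\ket{\up}_q ,
\label{eq:baryons}
\end{align}
where $\pm$ denotes baryon spin $\pm1/2$ along $z$. Notice that $x$ and $y$ each multiply both baryons.

It remains to couple $q$ to the $\bar c$, and the meson to the baryon, which we do in the Appendix. The resulting amplitudes $P^\pm_\alpha$ are shown in Table~\ref{tab:amps}. Angular momentum conservation allows two for each channel $\alpha$, so twenty amplitudes have been reduced to three form factors. We take $x$, $y$, $z$ and $\eta$ to be common to all channels, since the hyperfine splittings are of order $1/m_c$.

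\begin{table}
\begin{tabular}{clccc}
\hline\hline
$\alpha$&channel&$J^P$&$P^+_\alpha/\sqrt{w_+}$&$P^-_\alpha/\sqrt{w_-}$\\
\hline
&$\Lc\D$&$1/2^-$&$-z/\sqrt2$&$0$\\
&$\Lc\D^*$&$1/2^-$&$z/\sqrt6$&$2z/\sqrt6$\\
&$\Lc\D^*$&$3/2^-$&$z/\sqrt3$&$z/\sqrt3$\\
\hline
1&$\Sc\D$&$1/2^-$&$-x/\sqrt2$&$y/\sqrt2$\\
2&$\Sc^*\D$&$3/2^-$&$-x$&$y/2$\\
3&$\Sc\D^*$&$1/2^-$&$(x-2y)/\sqrt6$&$(2x-y)/\sqrt6$\\
4&$\Sc\D^*$&$3/2^-$&$(x+y)/\sqrt3$&$(x+y)/\sqrt3$\\
5&$\Sc^*\D^*$&$1/2^-$&$-(2x-y)/\sqrt{12}$&$(2x-y)/\sqrt{12}$\\
6&$\Sc^*\D^*$&$3/2^-$&$(x-2y)/\sqrt{15}$&$(8x-y)/\sqrt{60}$\\
7&$\Sc^*\D^*$&$5/2^-$&$\sqrt{3/20}\,(2x+y)$&$\sqrt{3/20}\,(2x+y)$\\
\hline\hline
\end{tabular}
\caption{Leading-order production amplitudes for $\Lb$ spin $\pm1/2$ along the kaon direction.}
\label{tab:amps}
\end{table}

We define the production rate of a channel, without phase space, as $R_\alpha=|P^+_\alpha|^2+|P^-_\alpha|^2$.

\subsection{Final State Interactions}

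The $P^\pm_\alpha$ are short-distance vertices, and take the place of the free couplings of Refs.~\cite{Du,BS}. The physical thresholds enter through rescattering. For a contact potential $V$, loop functions $G$, and couplings $v_\beta$ to a weakly coupled final state, the amplitude apart from background is
\begin{equation}
A^\pm=\sum_{\alpha\beta}P^\pm_\alpha\,\big[(G^{-1}-V)^{-1}\big]_{\alpha\beta}\,v_\beta .
\end{equation}
The matrix is symmetric, so at a non-degenerate pole its residue has the form $\psi_\alpha\psi_\beta$, where $\psi$ is the regulated wavefunction at the origin. The strength of the resonance is then
\begin{equation}
S=\big(|H^+|^2+|H^-|^2\big)\,|v\cdot\psi|^2,\qquad
H^\pm=\sum_\alpha P^\pm_\alpha\psi_\alpha .
\label{eq:S}
\end{equation}
For an isolated peak, $S$ is proportional to the fit fraction times the total width, up to phase space.

The S-wave $\Lc\D^{(*)}$ and $\jpp$ channels have light spin $j=1/2$, so they couple only to the $j=1/2$ part of $\Sc^{(*)}\D^{(*)}$~\cite{Voloshin,Sakai}. That part of Eq.~\eqref{eq:chi} is proportional to $\ket{1,0}\ket{\dn}_q-\sqrt2\,\ket{1,-1}\ket{\up}_q$, which corresponds to $y=-2x$. There is a single $j=1/2$ state with $J^P=3/2^-$. Setting $y=-2x$ in Table~\ref{tab:amps}, we find its components to be
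\begin{equation}
(u_2,u_4,u_6)=\big(1/\sqrt3,\;1/3,\;-\sqrt5/3\big).
\label{eq:u}
\end{equation}
Up to phase conventions, these agree with the $\jpp$ couplings in Ref.~\cite{BS}.

With S-wave interactions, the $\Lc\D^*$ channel can be eliminated from the $3/2^-$ problem. Its light spin is conserved and its propagator is the same for both helicities. Its only effect on production is thus to add a multiple of $(1,-2)$ to $(x,y)$, and the form of Table~\ref{tab:amps} is preserved.

\section{Results}
\label{sec:results}

We begin with colour-favoured production (Case~1), and then allow arbitrary topologies (Case~2), arbitrary channel mixing (Case~3), and incomplete polarisation (Case~4). Our focus is channel 6. It contains the missing state with the largest $\jpp$ S-wave coupling among $\Sc^*\D^*$ channels, and is the one on which the models most clearly disagree.

\subsection{Case 1}

In the mechanism of Ref.~\cite{BS}, the weak decay produces only $\Lc\D^{(*)}$ among the negative-parity channels, and these rescatter in S-wave. The three production couplings of that model are then replaced by the single form factor $z$, and the $\Lc$ is fully polarised.

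Rescattering generates $y=-2x$. Neglecting the $\Lc\D$--$\Lc\D^*$ splitting, no free ratio remains. At $\eta=0$,
\begin{equation}
R_1:R_2:R_3:R_4:R_5:R_6:R_7=15:12:41:4:16:20:0 .
\end{equation}
For any $\eta$ we have $R_6/R_4=5$. Multiplying by the decay factor $u_6^2/u_4^2=5$, we recover the enhancement of 25 found in Ref.~\cite{BS}. It belongs to one particular value of $y/x$.

\subsection{Case 2}

Now let $x$ and $y$ be arbitrary. From Eq.~\eqref{eq:baryons}, the $\Sc^*$ share of the total $\Sc^{(*)}$ production is
\begin{equation}
p=\frac{R_2+R_5+R_6+R_7}{R_1+\dots+R_7}
=\frac{2|x|^2+|y|^2/2}{3|x|^2+3|y|^2/2},
\qquad\text{so}\qquad \frac13\le p\le\frac23 .
\label{eq:p}
\end{equation}
For the two $\D$ channels, Table~\ref{tab:amps} gives
\begin{equation}
R_1=\tfrac12\big(w_+|x|^2+w_-|y|^2\big),\qquad
R_2=w_+|x|^2+\tfrac14w_-|y|^2 .
\label{eq:R12}
\end{equation}
The polarisation of the $\Sc\D$ system along the kaon direction is $\mathcal P=(w_+|x|^2-w_-|y|^2)/2R_1$. Hence
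\begin{equation}
\frac{R_2}{R_1}=\frac{5+3\mathcal P}{4},\qquad
\frac12\le\frac{R_2}{R_1}\le2 .
\label{eq:pol}
\end{equation}
The $P_c(4380)$ channel is thus produced at no less than half the rate of the $P_c(4312)$ channel.

All seven rates are linear in $|x|^2$, $|y|^2$ and ${\rm Re}\,xy^*$. Equation~\eqref{eq:R12} determines the first two, and $R_4=(w_++w_-)|x+y|^2/3$ then determines the third. The rates at the $\Sc^*\D^*$ threshold are therefore fixed by those at the lower thresholds. At $\eta=0$ the relations are
\begin{align}
R_5&=\tfrac23(R_1+R_2)-\tfrac12R_4,\nonumber\\
R_6&=\tfrac1{15}(8R_1+17R_2-6R_4),\label{eq:rules}\\
R_7&=\tfrac65(R_2-R_1)+\tfrac9{10}R_4 .\nonumber
\end{align}

The $1/2^-$ and $5/2^-$ rates can vanish, at $y=2x$ and $y=-2x$ respectively. The $3/2^-$ rate cannot, because
\begin{equation}
60R_6=4w_+|x-2y|^2+w_-|8x-y|^2
\label{eq:R6}
\end{equation}
is positive definite. We now bound it in terms of each of the three $\Sc\D^{(*)}$ channels.

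For channel 1, put $x'=\sqrt{w_+}\,x$ and $y'=\sqrt{w_-}\,y$. Then $2R_1=|x'|^2+|y'|^2$, and
\begin{equation}
60R_6=|2x'-4e^{-\eta}y'|^2+|8e^{\eta}x'-y'|^2 .
\end{equation}
This quadratic form has determinant $30^2$ and trace $5+16e^{-2\eta}+64e^{2\eta}$. The extremes of $R_6/R_1$ are its eigenvalues divided by 30, so
\begin{equation}
\frac1{\kappa_1}\le\frac{R_6}{R_1}\le\kappa_1,\qquad
\kappa_1+\frac1{\kappa_1}=\frac{5+16e^{-2\eta}+64e^{2\eta}}{30},
\qquad\kappa_1\approx3.5 .
\label{eq:b1}
\end{equation}

For channel 3, put instead $x'=\sqrt{w_+}(x-2y)$ and $y'=\sqrt{w_-}(2x-y)$. Then $6R_3=|x'|^2+|y'|^2$ and $60R_6=4|x'|^2+|5y'-2e^\eta x'|^2$. The determinant is $10^2$, and the same argument gives
\begin{equation}
\frac1{\kappa_3}\le\frac{R_6}{R_3}\le\kappa_3,\qquad
\kappa_3+\frac1{\kappa_3}=\frac{29+4e^{2\eta}}{10},
\qquad\kappa_3\approx3.2 .
\label{eq:b3}
\end{equation}

For channel 4, we write $x+y=-\tfrac35(x-2y)+\tfrac15(8x-y)$. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:R6} give $|x+y|^2\le\tfrac35(9/w_++4/w_-)R_6$, and so
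\begin{equation}
\frac{R_6}{R_4}\ge\frac{5}{13+9e^{2\eta}+4e^{-2\eta}}\approx0.17 .
\label{eq:b4}
\end{equation}
Each of the bounds in this section is attained for some $y/x$, so none can be improved without further assumptions.

Suppose that channels 4 and 6 each contain an unmixed bound state. Equations~\eqref{eq:S}, \eqref{eq:u} and \eqref{eq:b4} then give, for their strengths in S-wave $\jpp$,
\begin{equation}
\frac{S_6}{S_4}\ge\frac{25}{13+9e^{2\eta}+4e^{-2\eta}}
\left|\frac{\psi_6}{\psi_4}\right|^4
\approx0.85\left|\frac{\psi_6}{\psi_4}\right|^4 .
\label{eq:25}
\end{equation}
This replaces the factor of 25 when the topology is unrestricted. For equal wavefunctions, the missing state need not be much stronger than its observed counterpart, but it cannot be much weaker.

\subsection{Case 3}

Physical states are mixtures of channels, so one might hope to hide a state through interference among its components. Consider any $3/2^-$ pole, with complex components $\psi_2$, $\psi_4$ and $\psi_6$. Define $\phi_2=\psi_2$, $\phi_4=\psi_4/\sqrt3$ and $\phi_6=\psi_6/\sqrt{15}$. From Table~\ref{tab:amps}, $(H^+,H^-)^T=M\,(x,y)^T$, where
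\begin{equation}
M=\begin{pmatrix}
\sqrt{w_+}\,(\phi_4-\phi_2+\phi_6)&\sqrt{w_+}\,(\phi_4-2\phi_6)\\
\sqrt{w_-}\,(\phi_4+4\phi_6)&\sqrt{w_-}\,(\phi_4+\tfrac12\phi_2-\tfrac12\phi_6)
\end{pmatrix}.
\end{equation}
Using $w_+w_-=1$, we find that the determinant factorises:
\begin{equation}
\det M=-\tfrac12(\phi_2+3\phi_6)(\phi_2+\phi_4-5\phi_6)
=-\tfrac{\sqrt3}{2}\Big(\psi_2+\sqrt{\tfrac35}\,\psi_6\Big)\,(u\cdot\psi).
\end{equation}
The smaller eigenvalue of $M^\dagger M$ is at least its determinant divided by its trace. Hence
\begin{equation}
|H^+|^2+|H^-|^2\ge
\frac{3\,\big|\psi_2+\sqrt{3/5}\,\psi_6\big|^2\,|u\cdot\psi|^2}
{4\,{\rm tr}\,M^\dagger M}\,\big(|x|^2+|y|^2\big).
\label{eq:mix}
\end{equation}

The factor $u\cdot\psi$ is the S-wave coupling of the pole to $\jpp$. A pole which has this coupling can therefore be removed by a choice of $y/x$ only if $\psi_2=-\sqrt{3/5}\,\psi_6$. This would require comparable $\Sc^*\D$ and $\Sc^*\D^*$ components with a particular relative phase. It is not possible for a state dominated by either channel.

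\subsection{Case 4}
\label{sec:case4}

The kaon energy is only moderately large, so we now allow the charm spin to point down with probability $\epsilon$ in the $\Sc^{(*)}$ channels. For the moment we make no assumption about the origin of this component.

Write the normalised state as $\Psi_\up+\Psi_\dn$, and let $\Pi$ project onto $\Sc^*$. For charm spin up, the $\Sc^*$ probabilities are $1$, $2/3$ and $1/3$ for diquark spin $+1$, $0$ and $-1$. These three states have different baryon $J_z$ and do not interfere, so $\|\Pi\Psi_\up\|^2\ge(1-\epsilon)/3$.

The part of $\Psi_\dn$ with baryon $J_z=-3/2$ is pure $\Sc^*$ and interferes with nothing, so dropping it can only lower $p$. The remainder $\Psi_\dn'$ has $\|\Pi\Psi'_\dn\|^2\le2\epsilon/3$. The triangle inequality now gives
\begin{equation}
p\ge\tfrac13\Big(\sqrt{1-\epsilon}-\sqrt{2\epsilon}\Big)^2,
\qquad\epsilon\le\tfrac13 .
\label{eq:eps}
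\end{equation}
Equality holds for $\sqrt{1-\epsilon}\,\ket{\up}_c\ket{1,-1}-\sqrt\epsilon\,\ket{\dn}_c\ket{1,0}$. In particular, $p=0$ requires $\epsilon\ge1/3$.

If the correction comes from the $\chi_+$ term in Eq.~\eqref{eq:general}, we can also bound channel 6. The $\Sc^*$ part of the state still has the form $s_+\ket{\Sc^*,+}\ket{\dn}_q+s_-\ket{\Sc^*,-}\ket{\up}_q$, but now $s_\pm$ are unrelated to the $\Sc$ amplitudes. The total $\Sc^*$ rate is $(w_++w_-)(|s_+|^2+|s_-|^2)$, and the Appendix gives
\begin{equation}
30R_6=w_+|s_+-4s_-|^2+w_-|4s_+-s_-|^2 .
\end{equation}
Divided by $w_++w_-$, this form has diagonal entries $(17\pm15\tanh\eta)/2$ and off-diagonal entry $-4$. Its smaller eigenvalue yields
\begin{equation}
\frac{R_6}{R_1+\dots+R_7}\ge
\frac{17-\sqrt{64+225\tanh^2\eta}}{60}\;p\approx0.14\,p .
\label{eq:eps6}
\end{equation}

The bound on $p$ is $0.21$ for $\epsilon=0.02$, and $0.08$ for $\epsilon=0.1$. The numerical values in Case~2 are thus sensitive to corrections, which enter as $\sqrt\epsilon$. The conclusion that channel 6 is produced survives for all $\epsilon<1/3$.

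Some relations are protected against another class of corrections. Hard vertex corrections and penguins change the heavy-spin structure of Eq.~\eqref{eq:fierz}, but leave the left-handed collinear field $s_2^\dagger$. For $\Lb$ spin $+1/2$, conservation of $J_z$ then forces both $c$ and $\bar c$ to have spin up. The $P^+$ column of Table~\ref{tab:amps} is unchanged apart from a redefinition of the form factors, so
\begin{equation}
P_2^+=\sqrt2\,P_1^+,\qquad P_6^+=\sqrt{2/5}\,P_3^+
\end{equation}
hold to all orders in these corrections.

\subsection{Discussion of Results}

The comparisons in this section are estimates, and the results above do not depend on them.

We can gauge the accuracy of Eq.~\eqref{eq:main} from two-body decays. In $\Lb\to J/\psi\,\Lambda$ the light system is the $\Lambda$ itself, so its polarisation should be $-1$. In terms of the angular moments of Ref.~\cite{LHCb20}, the polarisation is $(2M_4+M_5)/\alpha_\Lambda$. The 13~TeV data give $-0.97\pm0.03$, ignoring correlations, which corresponds to a wrong-helicity fraction of about 2\%. The ratio of longitudinal to transverse $J/\psi$ should be $e^{2\eta}/2=1.46$ at the rapidity of that decay. It is measured to be $1.09\pm0.06$, a deviation of about 15\% in amplitude.

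In $B\to K(c\bar c)$, conservation of $J_z$ leaves only $\ket{\up}_c\ket{\dn}_{\bar c}$, which implies equal rates for $\eta_c$ and $J/\psi$. The branching fractions are $(1.1\pm0.1)\times10^{-3}$ and $(1.02\pm0.02)\times10^{-3}$~\cite{PDG}. In both of these tests the strange hadron is more energetic than in $P_c$ production, where we should expect larger corrections.

A more direct comparison is with $\Lb\to\Sc^{(*)++}D^{(*)-}K^-$~\cite{LHCb24}. The lower bound $\Sc^*/\Sc\ge1/2$ needs only a charm quark of fixed spin, so it also applies away from threshold, and to each meson separately, provided the kaon is fast. The measured ratios are $0.46\pm0.06$ with a $D^-$, and $0.40\pm0.08$ with a $D^{*-}$. Correcting for three-body phase space by the square of the energy release, these become $0.54\pm0.07$ and $0.49\pm0.10$. Both are compatible with the bound, and close to it. The data include slow kaons, so this is only indicative. If the bound is saturated at threshold, then $x=0$, and at $\eta=0$
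\begin{equation}
R_1:R_2:R_3:R_4:R_5:R_6:R_7=30:15:50:40:10:17:18 .
\end{equation}

To see what Eq.~\eqref{eq:25} means for the spectrum, we take $\psi$ proportional to the pole couplings of Ref.~\cite{Wang}, as is appropriate for weak binding. In their Solution~A, the $3/2^-$ $\Sc\D^*$ state is $P_c(4457)$, with $\psi_6/\psi_4\approx3.2/2.4$, and the missing state has a width of 30~MeV. In Solution~B it is $P_c(4440)$, with $\psi_6/\psi_4\approx2.7/3.9$ and a width of 26~MeV. The measured products of fit fraction and width are $0.53\%\times6.4$~MeV and $1.11\%\times20.6$~MeV, respectively~\cite{LHCb19}.

The minimum fit fraction of the missing state is then about 0.3\% in Solution~A and 0.2\% in Solution~B. These numbers assume S-wave $\jpp$ decay, and are uncertain by a factor of two or more. They are similar to the 0.3\% of $P_c(4312)$, but spread over about three times the width. Such a peak could plausibly have been absorbed into a smooth background.

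\section{Discussion and Conclusions}
\label{sec:conc}

We have shown that, at leading order, the production of all seven S-wave $\Sc^{(*)}\D^{(*)}$ channels is described by two complex form factors, whatever the decay topology. Three real numbers then determine the seven rates, and also the polarisations. The colour-favoured model of Ref.~\cite{BS} corresponds to a single point in $y/x$.

This changes the argument about the missing states in two ways. The factor of 25 is not general, so the absence of a dominant $\Sc^*\D^*$ peak does not by itself exclude a complete multiplet. On the other hand, the production of the $3/2^-$ partner cannot be tuned away, as it can with seven free couplings. If this state exists, any explanation of its absence at leading order must involve its width, its wavefunction or its decay couplings.

The mechanism of Wang \textit{et al.}~\cite{Wang} lies outside the leading order. It relies on a box singularity and on unequal production of $\Lc(2595)$ and $\Lc(2625)$, which are effects of finite quark masses. Our results do not exclude it, but they quantify what it requires. By Eq.~\eqref{eq:eps}, a vertex with no $\Sc^*$ needs $\epsilon\ge1/3$. Even a $\Sc^*/\Sc$ ratio of 0.087, their suppression factor for $\Lc(2625)$, needs $\epsilon>0.1$. Moreover, their $\Sc\D^*$ vertex gives an unpolarised $\Sc$, whereas $x\approx0$ gives a $\Sc$ which is almost fully polarised opposite to the kaon.

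We have not fitted the $\jpp$ spectrum, and we do not decide the nature of $P_c(4457)$. Our amplitudes apply equally to poles and cusps in the negative-parity channels. They can be inserted into the models of Refs.~\cite{Du,BS,Wang} without changing the final state interactions, and such a fit is the natural next step.

We suggest three measurements, using events with a fast kaon. The first is the $\Lc$ polarisation in $\Lb\to\Lc\D^{(*)0}K^-$. Summed over the two mesons, it directly measures the charm polarisation in those channels, and should be close to $+1$ along the kaon direction. The second is the $\Sc^*/\Sc$ ratio near threshold, together with the $\Sc$ polarisation, which would test Eq.~\eqref{eq:pol}. The third is a search for a $3/2^-$ state at 4.51--4.52~GeV, with a width of about 30~MeV, in amplitude analyses of $\jpp$ and $\Lc\D^*$. A limit well below Eq.~\eqref{eq:25} in the S-wave would show either that the state does not bind, as Burns and Swanson propose, or that the leading-order description fails. The first two measurements would tell these possibilities apart.

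\appendix
\section{Recoupling Coefficients}

For the mesons we use
\begin{align}
\ket{\up}_q\ket{\up}_{\bar c}&=\ket{\D^*_{+1}},&
\ket{\up}_q\ket{\dn}_{\bar c}&=\big(\ket{\D^*_0}+\ket{\D}\big)/\sqrt2,\nonumber\\
\ket{\dn}_q\ket{\dn}_{\bar c}&=\ket{\D^*_{-1}},&
\ket{\dn}_q\ket{\up}_{\bar c}&=\big(\ket{\D^*_0}-\ket{\D}\big)/\sqrt2 .
\end{align}
Each baryon $B$ enters Eq.~\eqref{eq:baryons} in the form $s_+\ket{B,+}\ket{\dn}_q+s_-\ket{B,-}\ket{\up}_q$. The pair $(s_+,s_-)$ is $(z,0)$ for $\Lc$, $(x,y)$ for $\Sc$, and $(\sqrt2\,x,\,y/\sqrt2)$ for $\Sc^*$. Attaching the $\bar c$ gives
\begin{align}
\ket{\Psi_+}/\sqrt{w_+}&=\frac{s_+}{\sqrt2}\ket{B,+}\big(\ket{\D^*_0}-\ket{\D}\big)
+s_-\ket{B,-}\ket{\D^*_{+1}},\nonumber\\
\ket{\Psi_-}/\sqrt{w_-}&=s_+\ket{B,+}\ket{\D^*_{-1}}
+\frac{s_-}{\sqrt2}\ket{B,-}\big(\ket{\D^*_0}+\ket{\D}\big).
\end{align}
The $\D$ amplitudes can be read off directly. The $\D^*$ amplitudes follow from the Clebsch--Gordan coefficients $\langle J_B\,m;1\,m'|J\,m+m'\rangle$, listed here by $(m,m')$:
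\begin{center}
\begin{tabular}{cc|cccc}
\hline\hline
$J_B$&$J$&$(\frac12,0)$&$(-\frac12,1)$&$(\frac12,-1)$&$(-\frac12,0)$\\
\hline
$1/2$&$1/2$&$\sqrt{1/3}$&$-\sqrt{2/3}$&$\sqrt{2/3}$&$-\sqrt{1/3}$\\
$1/2$&$3/2$&$\sqrt{2/3}$&$\sqrt{1/3}$&$\sqrt{1/3}$&$\sqrt{2/3}$\\
$3/2$&$1/2$&$-\sqrt{1/3}$&$\sqrt{1/6}$&$\sqrt{1/6}$&$-\sqrt{1/3}$\\
$3/2$&$3/2$&$\sqrt{1/15}$&$-\sqrt{8/15}$&$\sqrt{8/15}$&$-\sqrt{1/15}$\\
$3/2$&$5/2$&$\sqrt{3/5}$&$\sqrt{3/10}$&$\sqrt{3/10}$&$\sqrt{3/5}$\\
\hline\hline
\end{tabular}
\end{center}
For example, channel 6 has $P_6^+=\sqrt{w_+/30}\,(s_+-4s_-)$ and $P_6^-=\sqrt{w_-/30}\,(4s_+-s_-)$. As a check, the squared entries for channels 1--7 in either column of Table~\ref{tab:amps} sum to $3|x|^2+\frac32|y|^2$, which is the norm of the spin-1 diquark part of Eq.~\eqref{eq:chi}.

\begin{thebibliography}{99}
\bibitem{LHCb19} R.~Aaij \textit{et al.} (LHCb), Phys. Rev. Lett. \textbf{122}, 222001 (2019).
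\bibitem{Liu} M.-Z.~Liu \textit{et al.}, Phys. Rev. Lett. \textbf{122}, 242001 (2019).
\bibitem{Du} M.-L.~Du \textit{et al.}, Phys. Rev. Lett. \textbf{124}, 072001 (2020); JHEP \textbf{08}, 157 (2021).
\bibitem{BS} T.~J.~Burns and E.~S.~Swanson, arXiv:2207.00511.
\bibitem{Pan} Y.-W.~Pan, M.-Z.~Liu and L.-S.~Geng, Phys. Rev. D \textbf{108}, 114022 (2023).
\bibitem{Wang} W.-J.~Wang, M.-L.~Du, F.-K.~Guo and B.~Wu, arXiv:2609.24231.
\bibitem{LHCb24} R.~Aaij \textit{et al.} (LHCb), Phys. Rev. D \textbf{110}, L031104 (2024).
\bibitem{Charles} J.~Charles, A.~Le~Yaouanc, L.~Oliver, O.~P\`ene and J.-C.~Raynal, Phys. Rev. D \textbf{60}, 014001 (1999).
\bibitem{SCET} C.~W.~Bauer, S.~Fleming, D.~Pirjol and I.~W.~Stewart, Phys. Rev. D \textbf{63}, 114020 (2001).
\bibitem{FY} T.~Feldmann and M.~W.~Y.~Yip, arXiv:1111.1844.
\bibitem{MW} T.~Mannel and Y.-M.~Wang, arXiv:1111.1849.
\bibitem{BF} M.~Beneke and T.~Feldmann, Nucl. Phys. B \textbf{592}, 3 (2001).
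\bibitem{BPRS} C.~W.~Bauer, D.~Pirjol, I.~Z.~Rothstein and I.~W.~Stewart, Phys. Rev. D \textbf{70}, 054015 (2004).
\bibitem{GKMW} B.~Grinstein, W.~Kilian, T.~Mannel and M.~B.~Wise, Nucl. Phys. B \textbf{363}, 19 (1991).
\bibitem{BHI} E.~Braaten, L.-P.~He and K.~Ingles, arXiv:1902.03259.
\bibitem{FP} A.~F.~Falk and M.~E.~Peskin, Phys. Rev. D \textbf{49}, 3320 (1994).
\bibitem{LLSW} A.~K.~Leibovich, Z.~Ligeti, I.~W.~Stewart and M.~B.~Wise, arXiv:hep-ph/0312319.
\bibitem{Chen} H.-X.~Chen, arXiv:2011.07187.
\bibitem{Voloshin} M.~B.~Voloshin, Phys. Rev. D \textbf{100}, 034020 (2019).
\bibitem{Sakai} S.~Sakai, H.-J.~Jing and F.-K.~Guo, Phys. Rev. D \textbf{100}, 074007 (2019).
\bibitem{LHCb20} R.~Aaij \textit{et al.} (LHCb), JHEP \textbf{06}, 110 (2020).
\bibitem{PDG} S.~Navas \textit{et al.} (Particle Data Group), Phys. Rev. D \textbf{110}, 030001 (2024).
\end{thebibliography}

\end{document}
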